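\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\allowdisplaybreaks
\newcommand{\E}{\mathop{\textsf E}\nolimits}
\newcommand{\Pp}{\mathop{\textsf P}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
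\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Random marginals in every dimension]{Random Marginals of Log-Concave Measures in Every Dimension: A Pointwise Formula and an Entropic Steiner Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ have a log-concave density $f$ on $\R^n$, and let $f_E$ be its marginal on a random $k$-dimensional subspace $E$. When $k$ is proportional to $n$, this marginal is in general far from Gaussian. We determine it for every $k$. With high probability, and simultaneously for all $y$ outside a thin boundary layer,
\[
 \log f_E(y)=\sup_{a\in y+E^\perp}\Phi_k(a)+O(n^{3/4}\log n),
\]
where $\Phi_k$ is an explicit function that does not depend on $E$. We assume only polynomial bounds on the shape of $f$, which hold for every isotropic convex body.

For the entropy we obtain a smaller error, with no assumption besides log-concavity. The entropy of the marginal is a Legendre transform of the entropy of $X$ along the heat flow, up to an error of the optimal order $\log(k+1)$. Conversely, the entropy along the heat flow obeys a Steiner formula, up to a polynomial factor, whose coefficients are given by the random marginals.
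\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with a log-concave density $f$. For a subspace $E$, the orthogonal projection $P_EX$ has density
\[
 f_E(y)=\int_{y+E^\perp}f,\qquad y\in E.
\]
We write $E_k$ for a uniformly distributed $k$-dimensional subspace, $G$ for a standard Gaussian vector independent of everything else, and $B$ for the open unit ball. Differential entropy is denoted by $h$, relative entropy by $D(\cdot\|\cdot)$, and $\Var Z=\E|Z-\E Z|^2$. Quantities such as $h(P_{E_k}X)$ are computed with the subspace held fixed, so they are random variables.

For isotropic $X$ and small $k$, the central limit theorem for convex bodies says that $f_{E_k}$ is nearly Gaussian with high probability. Its link with the concentration of $|X|$ appears in \cite{ABP}. The theorem was proved in \cite{KlartagCLT}, extended to $k\le n^c$ in \cite{KlartagPower}, and made pointwise in \cite{EldanKlartag}. For $k=1$ the optimal rate is now known to be $1/n$. This is due to Hu \cite{Hu} for the distance $W_1$, and to Klartag \cite{KlartagBCG} for the Kolmogorov distance.

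These results do not reach subspaces of proportional dimension, and in that range their conclusion is false. Already for the cube, a typical marginal of dimension $n/2$ has relative entropy of order $n$ with respect to the Gaussian law; see Corollary~\ref{cor:relative}. One may ask what takes the place of the Gaussian law. For independent coordinates, the entropy of a noisy random projection is given, up to $o(n)$, by the replica formula proved in \cite{ReevesPfister,BDMK,BMMK}. Reeves \cite{ReevesAdd} postulated such a formula for dependent coordinates. We answer the question for general log-concave measures, first for the density and then for the entropy.

For $\kappa\ge1$, let $\cC_n(\kappa)$ be the class of log-concave functions $q$ on $\R^n$ for which the set $K=\{q>0\}$ is open and
\[
 n^{-\kappa}B\subset K\subset n^\kappa B,
 \qquad \sup_Kq\le e^{n^\kappa}\inf_Kq.
\]
The uniform density on an isotropic convex body belongs to $\cC_n(2)$, by \cite[Theorem~4.1]{KLS}. By the standard estimates of \cite[Section~5]{LV}, any isotropic log-concave density belongs to $\cC_n(\kappa)$, with a universal $\kappa$, once it is cut off below the level $e^{-n^2}\sup f$. For $1\le k<n$, put $c_{n,k}=|S^{n-k-1}|/|S^{n-1}|$ and
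\begin{equation}\label{eq:Phi}
 \Phi_k(a)=\log c_{n,k}
 -\inf_{Z:\ \E Z=a}\Bigl\{D(Z\|X)+\frac k2\log\Var Z\Bigr\},
 \qquad a\in\R^n.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge100$ and $1\le k<n$. Let $f\in\cC_n(\kappa)$ be a probability density, and let $K=\{f>0\}$. With probability at least $1-e^{-n}$, the subspace $E=E_k$ satisfies
\[
 \Bigl|\log f_E(y)-\sup_{a\in y+E^\perp}\Phi_k(a)\Bigr|
 \le C_\kappa n^{3/4}\log n
 \quad\text{for all }y\in\Bigl(1-\frac1n\Bigr)P_EK.
\]
The constant $C_\kappa$ depends only on $\kappa$.
\end{theorem}

Thus integrating $f$ along the fibers is equivalent, up to a factor $e^{o(n)}$, to maximizing the fixed function $e^{\Phi_k}$ along them. At this precision, the superlevel sets of a random marginal are the geometric projections of the superlevel sets of $\Phi_k$.

To state the results on entropy, let
\[
 \cN(Z)=(2\pi e)^{-d}e^{2h(Z)}
\]
for a random vector $Z$ in a $d$-dimensional Euclidean space, with $\cN=1$ when $d=0$. For a Gaussian vector this is the determinant of the covariance.

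\begin{theorem}\label{thm:steiner}
Let $X$ be any log-concave random vector in $\R^n$, and put
\[
 \mathcal S(s)=\sum_{k=0}^n\binom nk s^{n-k}\,\E\cN(P_{E_k}X).
\]
There is a universal constant $C$ such that, for every $s>0$,
\[
 \mathcal S(s)\le\cN(X+\sqrt s\,G)\le Cn^C\,\mathcal S(s).
\]
\end{theorem}

This is an entropic form of the Steiner--Kubota formula, which expresses $\vol(K+sB)$ through the mean volumes of the projections of $K$. The left inequality is an equality for Gaussian vectors. The next theorem recovers each coefficient, for a typical subspace.

\begin{theorem}\label{thm:entropy}
Let $X$ be any log-concave random vector in $\R^n$, let $1\le k\le n$, and put
\[
 Q_k(X)=\binom nk^{-1}\inf_{s>0}\frac{\cN(X+\sqrt s\,G)}{s^{n-k}}.
\]
There is a universal constant $C$ such that
\[
 \E\bigl|\log\cN(P_{E_k}X)-\log Q_k(X)\bigr|\le C\log(k+1).
\]
\end{theorem}

For $k\le n/2$ the order of this error is optimal, even if the binomial coefficient is replaced by any other function of $n$ and $k$; see Proposition~\ref{prop:sharp}.

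\begin{remark}[Earlier work and borrowed ideas]
The function $\Phi_k$ is a free energy of the Thouless--Anderson--Palmer type \cite{TAP}. The use of many nearly orthogonal replicas with a prescribed barycenter, in order to control all barycenters at once, is due to Subag \cite{Subag}; see also \cite{CPS}. Those papers treat spin glasses on a sphere or with a product reference measure. Here the reference measure is an arbitrary log-concave one, and the disorder imposes exact linear constraints.

Theorem~\ref{thm:entropy} is the noiseless, log-concave case of the formula postulated in \cite{ReevesAdd}, with a logarithmic error. Adding one measurement at a time and applying a conditional central limit theorem is the strategy of \cite{ReevesPfister}. Our bound for one measurement uses a two-copy kernel, as do \cite{ReevesCLT,Hu,KlartagBCG}. The analogy between Gaussian convolution and parallel bodies goes back to \cite{CostaCover}. A different entropic counterpart of the intrinsic volumes, defined through typical sets, is studied in \cite{JogAnantharam}.
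\end{remark}

\begin{corollary}\label{cor:sections}
Let $K\subset\R^n$ be an isotropic convex body, with $n\ge100$ and $1\le k<n$. With probability at least $1-e^{-n}$, the subspace $E=E_k$ satisfies
\[
 \log\vol_{n-k}\bigl(K\cap(y+E^\perp)\bigr)
 =\log c_{n,k}+\sup_Z\Bigl\{h(Z)-\frac k2\log\Var Z\Bigr\}+O(n^{3/4}\log n)
\]
for all $y\in(1-\frac1n)P_EK$. The supremum is over random vectors in $K$ with $P_E\E Z=y$. If this constraint is dropped, the formula gives the largest section parallel to $E^\perp$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, noting that $D(Z\|X)=\log\vol K-h(Z)$. For the last assertion, replace $y$ by $(1-\frac1n)y$. By convexity, this lowers the left side and the supremum by at most $2$ each.
\end{proof}

\begin{corollary}\label{cor:relative}
Let $X$ be isotropic and log-concave, and let $X_u=\sqrt u\,X+\sqrt{1-u}\,G$. Then
\[
 D(P_{E_k}X\|P_{E_k}G)
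 =\sup_{0<u<1}\Bigl\{D(X_u\|G)
 +\frac12\log\Bigl[\binom nku^k(1-u)^{n-k}\Bigr]\Bigr\}+\mathcal R,
\]
where $\E|\mathcal R|\le C\log(k+1)$.
\end{corollary}

\begin{proof}
For an isotropic vector, the relative entropy with respect to the standard Gaussian law is $-\frac12\log\cN$. Put $s=(1-u)/u$ in Theorem~\ref{thm:entropy}.
\end{proof}

For a non-Gaussian product measure with identical factors and $k/n$ fixed in $(0,1)$, the choice $u=k/n$ shows that the relative entropy is of order $n$.

We now describe the proofs. The starting point for Theorem~\ref{thm:main} is the exact identity
\begin{equation}\label{eq:centering}
 f_E(y)=\sup_{a\in y+E^\perp}\ \inf_\theta
 \int_{E^\perp}f(a+z)e^{\ip\theta z}\dd z.
\end{equation}
The choice $\theta=0$ gives one inequality. Jensen's inequality gives the other, when $a$ is the barycenter of $f$ on the fiber. For fixed $a$, the inner quantity involves only measures of mean zero. This makes it so concentrated, as a function of $E$, that a union bound over $a$ is possible. We identify its value through its moments of order $n^{1/4}$.

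For the entropy, we observe $X$ exactly in $j$ random directions and with Gaussian noise in the remaining ones. Raising the signal-to-noise ratio and adding one exact direction have nearly the same effect. The discrepancy is bounded by the reciprocal of an effective dimension. This gives a linear system of differential inequalities, whose solution is the Steiner polynomial.

\begin{remark}
We do not claim that the exponent $3/4$ in Theorem~\ref{thm:main} is optimal. The errors in our theorems exceed one, so they do not recover the fine Gaussian approximation of \cite{Hu,KlartagBCG} for $k=1$. The proofs use neither the thin-shell theorem nor the Kannan--Lov\'asz--Simonovits theorem \cite{BKL}.
\end{remark}

Section~\ref{sec:basic} contains two elementary lemmas, and Section~\ref{sec:sharp} shows that the logarithmic error is needed. Section~\ref{sec:inputs} collects the quoted results and their consequences. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:center} and~\ref{sec:mainproof}, and the entropy formulas in Sections~\ref{sec:step} and~\ref{sec:entropyproof}. The letters $c,C$ denote positive universal constants, and a subscript indicates dependence on a parameter.

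\section{Formulas for random subspaces}\label{sec:basic}

Let $W$ be a $k\times n$ matrix with independent standard Gaussian entries, where $k<n$. Put $F=\ker W$, $d=n-k$, and $J=\det(WW^T)^{1/2}$. Let $\gamma_\varepsilon$ be the density of $N(0,\varepsilon^2I_k)$, and let $\Gr(z)$ be the Gram matrix of $z=(z_1,\dots,z_m)\in(\R^n)^m$.

\begin{lemma}\label{lem:gauss}
One has
\begin{equation}\label{eq:gram}
 \E\prod_{i=1}^m\gamma_\varepsilon(Wz_i)
 =\det\bigl(2\pi(\Gr(z)+\varepsilon^2I_m)\bigr)^{-k/2}.
\end{equation}
For every lower semicontinuous $\phi\ge0$ on $(\R^n)^m$,
\begin{equation}\label{eq:BP}
 \E\Bigl[J^{-m}\int_{F^m}\phi(z)\det(2\pi\Gr(z))^{k/2}\dd z\Bigr]
 \le\int_{(\R^n)^m}\phi.
\end{equation}
The subspace $F$ is uniformly distributed and independent of $J$, and
\begin{equation}\label{eq:J}
 \Pp\Bigl\{\Bigl|\log J-\frac k2\log2\pi-\log c_{n,k}\Bigr|\le C\log n\Bigr\}\ge\frac12.
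\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i$ be independent standard Gaussian vectors in $\R^k$. Both sides of \eqref{eq:gram} are the density at zero of $(Wz_i+\varepsilon\xi_i)_{i\le m}$. Multiply \eqref{eq:gram} by $\phi(z)\det(2\pi\Gr(z))^{k/2}$ and integrate. The result is at most $\int\phi$. Letting $\varepsilon\to0$ and using Fatou's lemma gives \eqref{eq:BP}.

The assertion on $F$ follows from rotation invariance. By Gram--Schmidt orthogonalization, $J^2$ is a product of independent variables $\chi_i^2$, for $d<i\le n$. They satisfy
\begin{equation}\label{eq:chi}
 \E\log\chi_i^2=\log i-\frac1i+O(i^{-2}),
 \qquad \Var\log\chi_i^2=O(i^{-1}).
\end{equation}
Moreover $(2\pi)^{k/2}c_{n,k}=2^{k/2}\Gamma(n/2)/\Gamma(d/2)$, whose logarithm is $\frac12\sum_{d<i\le n}\log i+O(\log n)$. Chebyshev's inequality gives \eqref{eq:J}.
\end{proof}

Next, let $\theta_1,\dots,\theta_n$ be a uniformly distributed orthonormal basis. We realize $E_j$ as the span of $\theta_1,\dots,\theta_j$, and put $F_j=E_j^\perp$. For a fixed basis and $t\ge0$, define
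\begin{gather*}
 Y_{j,t}=\bigl(P_{E_j}X,\ \sqrt t\,P_{F_j}X+P_{F_j}G\bigr),\\
 N_j(t)=\cN(Y_{j,t}),\qquad
 M_j(t)=\E\bigl|X-\E[X\mid Y_{j,t}]\bigr|^2.
\end{gather*}
Thus $N_j(0)=\cN(P_{E_j}X)$ and $N_0(t)=t^n\cN(X+G/\sqrt t)$. Conditioning on $G$ shows that
\begin{equation}\label{eq:growth}
 N_j(t)\ge t^{n-j}\cN(X).
\end{equation}
We write $\E_j$ for the expectation over $\theta_{j+1}$ when $\theta_1,\dots,\theta_j$ are fixed.

\begin{lemma}\label{lem:flag}
The function $M_j$ is continuous and nonincreasing, and $N_j'=M_jN_j$. For $j<n$,
\begin{equation}\label{eq:chain}
 \frac{N_{j+1}(t)}{N_j(t)}
 =\frac1{2\pi e}\exp\bigl(2h(\ip X{\theta_{j+1}}\mid Y_{j,t})\bigr),
 \qquad
 \E_j\frac{N_{j+1}(t)}{N_j(t)}\le\frac{M_j(t)}{n-j}.
\end{equation}
\end{lemma}

\begin{proof}
The first sentence is the I-MMSE relation \cite{GSV}, applied conditionally on $P_{E_j}X$. The pair $(Y_{j,t},\ip X{\theta_{j+1}})$ is the image of the independent pair $(Y_{j+1,t},\ip G{\theta_{j+1}})$ under a volume-preserving linear map. The chain rule gives the identity in \eqref{eq:chain}. Since Gaussian laws maximize entropy, the ratio is at most $\ip{A\theta_{j+1}}{\theta_{j+1}}$, where $A=\E\Cov(X\mid Y_{j,t})$. This operator is supported on $F_j$ and has trace $M_j(t)$.
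\end{proof}

\section{Sharpness of the logarithmic error}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $1\le k\le n/2$. The quantity $\E\log\cN(P_{E_k}X)-\log Q_k(X)$ equals $-\frac12\log k+O(1)$ for one Gaussian vector $X$, and $-\log k+O(1)$ for another.
\end{proposition}

\begin{proof}
For $X=G$ one has $\cN(P_{E_k}X)=1$ and
\[
 Q_k(X)=\binom nk^{-1}\frac{n^n}{k^k(n-k)^{n-k}}.
\]
Stirling's formula gives the first value.

Now let $X$ have covariance $\Sigma=\operatorname{diag}(I_k,\eta I_{n-k})$, and let $\eta\downarrow0$. Then $\binom nkQ_k(X)\to1$. Realize $E_k$ as the row space of $W$, so that $\cN(P_{E_k}X)=\det(W\Sigma W^T)/J^2$. By monotone convergence and \eqref{eq:chi},
\[
 \E\log\cN(P_{E_k}X)\longrightarrow
 \sum_{i=1}^k\E\log\chi_i^2-\sum_{i=n-k+1}^n\E\log\chi_i^2
 =-\log\binom nk-\log k+O(1).
\]
A sufficiently small $\eta$ gives the second value.
\end{proof}

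\section{Quoted results and their consequences}\label{sec:inputs}

\subsection{Standard facts}

We call a density $e^{-V}$ \emph{$t$-log-concave} if $V(z)-t|z|^2/2$ is convex. Besides the Pr\'ekopa--Leindler inequality and de Bruijn's identity, we use the following results.

\begin{enumerate}[label=\textnormal{(F\arabic*)},leftmargin=2.8em]
\item\label{F:entropy} A log-concave density $\rho$ on $\R^n$ with barycenter zero satisfies $-\log\rho(0)\le h(\rho)\le n-\log\|\rho\|_\infty$. The first inequality is Jensen's, and the second is \cite[Proposition~I.2]{BobkovMadiman}. A log-concave density on $\R$ with variance $\sigma^2$ is bounded by $1/\sigma$ \cite[Lemma~5.5]{LV}.
\item\label{F:BL} Under a smooth density $e^{-V}$ with $\nabla^2V\succ0$, one has $\Var\phi\le\E\ip{(\nabla^2V)^{-1}\nabla\phi}{\nabla\phi}$ \cite{BL}. By approximation, if $A\succ0$ and $V(z)-\ip{Az}z/2$ is convex, then $\Var\phi\le\E\ip{A^{-1}\nabla\phi}{\nabla\phi}$. In particular, the covariance is at most $A^{-1}$.
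\item\label{F:conc} Under a $t$-log-concave density, an $L$-Lipschitz function $\phi$ satisfies $\log\E e^{s(\phi-\E\phi)}\le s^2L^2/(2t)$ for all real $s$ \cite[Chapter~5]{Ledoux}.
\item\label{F:McCann} If $(Z_0,Z_1)$ is an optimal coupling of two densities for the quadratic Wasserstein distance $W_2$, then $h(\frac{Z_0+Z_1}2)\ge\frac12(h(Z_0)+h(Z_1))$ \cite{McCann}.
\end{enumerate}

\subsection{Centered tilts}

Let $q$ be a log-concave function on a Euclidean space, with bounded support containing the origin in its interior. Put
\[
 v(q)=\inf_\theta\int q(z)e^{\ip\theta z}\dd z.
\]
The infimum is attained at a unique $\theta$. The probability density $\rho_q=qe^{\ip\theta\cdot}/v(q)$ has barycenter zero, and we call it the \emph{centered tilt} of $q$. Nonnegativity of relative entropy gives
\begin{equation}\label{eq:gibbs}
 \log v(q)=\max\{h(Z)+\E\log q(Z):\E Z=0\},
\end{equation}
with equality for $\rho_q$. Suppose that $q$ is multiplied by a smooth positive factor depending on a parameter. By the implicit function theorem, $\theta$ is smooth in the parameter. Hence the derivative of $\log v(q)$ is the $\rho_q$-mean of the derivative of $\log q$.

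\begin{lemma}\label{lem:conv}
For such a function $q$ on $\R^n$ and every integer $m\ge1$,
\[
 \bigl(e(m+1)\bigr)^{-n}q(0)\,v(q)^m\le q^{*(m+1)}(0)\le e^nq(0)\,v(q)^m.
\]
\end{lemma}

\begin{proof}
A tilt does not change $q(0)$, $v(q)$ or $q^{*(m+1)}(0)$. By homogeneity we may therefore assume that $q=\rho_q$ and $v(q)=1$. Then $q^{*(m+1)}(0)\le\|q\|_\infty\le e^nq(0)$ by \ref{F:entropy}.

Let $\bar Z$ be the average of $m+1$ independent samples from $q$. By convexity of $-\log q$,
\[
 h(\bar Z)\le\E[-\log q(\bar Z)]\le h(q)\le n-\log q(0).
\]
Applying \ref{F:entropy} to the sum gives $-\log q^{*(m+1)}(0)\le h(\bar Z)+n\log(m+1)$.
\end{proof}

\begin{lemma}\label{lem:det}
Let $z_1,\dots,z_m$ be independent samples from a centered $t$-log-concave density. Put $T=\E|z_1|^2$ and $r=tT$. If $m\le r/2$, then
\[
 \E\log\det\Gr(z)\ge m\Bigl(\log T-\frac{Cm}r-\frac C{\sqrt r}\Bigr).
\]
\end{lemma}

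\begin{proof}
One has $\det\Gr(z)=\prod_i|P_iz_i|^2$, where $P_i$ is the projection onto the orthogonal complement of $z_1,\dots,z_{i-1}$. Condition on these vectors, and put $T_i=\E|P_iz_i|^2$ and $x=|P_iz_i|^2/T_i$. By \ref{F:BL},
\[
 T_i\ge T-\frac mt=T\Bigl(1-\frac mr\Bigr),
 \qquad \Var x\le\frac4{tT_i}\le\frac8r.
\]
The variable $x$ is a convex combination of squares of log-concave variables of variance one. Convexity and \ref{F:entropy} give $\E x^{-1/3}\le C$. Consequently
\[
 \E\log x\ge-2\E|x-1|-C\bigl(\E x^{-1/3}\bigr)^{1/2}\Pp\{x<\tfrac12\}^{1/2}
 \ge-\frac C{\sqrt r}.\qedhere
\]
\end{proof}

\subsection{Conditional laws}

The first part of the next lemma combines McCann's proof of Pr\'ekopa's theorem \cite{McCann} with Maurey's concentration argument \cite{Maurey}.

\begin{lemma}\label{lem:fibers}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.2em]
\item Let $(Y,Z)$ have density $e^{-V(y,z)}$, where $V(y,z)-|z|^2/2$ is convex. Put $\sigma(y)^2=\Var(Z\mid Y=y)$. Then, for all $p\ge2$,
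\[
 \bigl\|\sigma(Y)-(\E\sigma(Y)^2)^{1/2}\bigr\|_p\le C_p.
\]
\item If $Z$ is $t$-log-concave and $\theta$ is a unit vector, then $\Var\E[Z\mid\ip Z\theta]\le1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the setting of (a), let $e^{-U}$ be the density of $Y$, and let $\rho_y$ be the conditional law of $Z$. Then $U(y)$ is the minimum of $\E V(y,\zeta)-h(\zeta)$ over random vectors $\zeta$, and it is attained at $\rho_y$. Test this minimum at $(y_0+y_1)/2$ with the midpoint of an optimal coupling of $\rho_{y_0}$ and $\rho_{y_1}$. By \ref{F:McCann},
\begin{equation}\label{eq:fibers}
 U\Bigl(\frac{y_0+y_1}2\Bigr)
 \le\frac{U(y_0)+U(y_1)}2-\frac18W_2^2(\rho_{y_0},\rho_{y_1}).
\end{equation}
Since $|\sigma(y_0)-\sigma(y_1)|\le W_2(\rho_{y_0},\rho_{y_1})$, the Pr\'ekopa--Leindler inequality gives
\[
 \Pp\{\sigma(Y)\le u\}\,\Pp\{\sigma(Y)\ge u+x\}\le e^{-x^2/4}
 \qquad(u\in\R,\ x>0).
\]
Thus $\sigma(Y)$ has Gaussian tails about its median, which proves (a).

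For (b) we may take $t=1$. Assume first that the potential $V$ of $Z$ is smooth, with bounded Hessian. Write the variable as $(s,z)$, where $s$ is the coordinate along $\theta$. Let $e^{-U}$ be the density of this coordinate, and let $b(s)$ be the conditional mean of $z$. Apply \eqref{eq:fibers} to $V-s^2/2$, and bound $W_2$ below by the distance between the means. This gives $U''\ge1+|b'|^2$. Now apply \ref{F:BL} on the line to each coordinate of $(s,b(s))$:
\[
 \Var\E[Z\mid\ip Z\theta]\le\E\frac{1+|b'|^2}{U''}\le1.
\]
In general, add a small Gaussian vector to $Z$ and pass to the limit. This is allowed because, for centered $Z$, the left side is the supremum of $\E[2\ip Z{\phi(\ip Z\theta)}-|\phi(\ip Z\theta)|^2]$ over bounded continuous $\phi$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $(Y,S)$ have a log-concave density on $\R^p\times\R$, and put $\bar\sigma^2=\E\Var(S\mid Y)$. Let $\xi$ be an independent standard Gaussian variable. Then
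\[
 h(S\mid Y)\ge\log\bar\sigma-C,
 \qquad
 h(S+\varepsilon\xi\mid Y)\le h(S\mid Y)+C(\varepsilon/\bar\sigma)^{2/3}.
\]
\end{lemma}

\begin{proof}
Put $\sigma(y)^2=\Var(S\mid Y=y)$. We first prove that
\begin{equation}\label{eq:negmoment}
 \E\sigma(Y)^{-2/3}\le C\bar\sigma^{-2/3}.
\end{equation}
Write the density as $e^{-V}$, with $V$ lower semicontinuous. Let $U$ be $V(Y,S)$ plus an independent standard exponential variable. Then $(Y,S,U)$ has the log-concave density $e^{-u}\mathbf1_{\{u\ge V(y,s)\}}$. Given $(Y,U)$, the variable $S$ is uniform on an interval, whose length $L$ is a concave function of $(Y,U)$. For fixed $Y$ these intervals have a common point. Hence
\[
 \tfrac1{12}\E[L^2\mid Y]\le\sigma(Y)^2\le\E[L^2\mid Y].
\]
By Pr\'ekopa's theorem, $x\mapsto\Pp\{L\ge x\}$ is log-concave, and it equals one at zero. Let $x_0$ be the largest point at which it is at least $1/e$. The function is then at least $e^{-x/x_0}$ for $x\le x_0$, and at most $e^{-x/x_0}$ for $x>x_0$. So $\E L^2\le Cx_0^2$ and $\E L^{-2/3}\le Cx_0^{-2/3}$. Jensen's inequality, applied conditionally on $Y$, gives \eqref{eq:negmoment}.

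By \ref{F:entropy}, $h(S\mid Y)\ge\E\log\sigma(Y)$. Together with \eqref{eq:negmoment} and Jensen's inequality, this proves the first claim.

For the second claim, condition on $Y=y$. Let $\ell_u$ be the score of $S+u\xi$, that is, $\ell_u=-\E[\xi\mid S+u\xi]/u$. Then $\E\ell_u^4\le3u^{-4}$. The density of $S+u\xi$ is unimodal and bounded by $1/\sigma(y)$, so $\E|\ell_u|\le2/\sigma(y)$. By de Bruijn's identity and H\"older's inequality,
\[
 \frac{\mathrm d}{\mathrm du}h(S+u\xi)=u\E\ell_u^2\le C\sigma(y)^{-2/3}u^{-1/3}.
\]
Integrate over $0<u<\varepsilon$, average over $y$, and use \eqref{eq:negmoment}.
\end{proof}

\section{Random sections through a fixed center}\label{sec:center}

In this section $n\ge100$, $1\le k<n$, $d=n-k$, and
\[
 \Delta=n^{3/4},\qquad m=\lceil n^{1/4}\rceil.
\]
For $q\in\cC_n(\kappa)$, define
\[
 \Phi(q)=\log c_{n,k}+\sup_{\E Z=0}
 \Bigl\{h(Z)+\E\log q(Z)-\frac k2\log\E|Z|^2\Bigr\}.
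\]
The supremum is finite, because $k<n$ and $q$ is bounded with bounded support.

\begin{proposition}\label{prop:center}
Let $q\in\cC_n(\kappa)$, and let $F$ be a uniformly distributed subspace of dimension $d$. For every $\lambda\ge C_\kappa$,
\[
 \Pp\bigl\{|\log v(q|_F)-\Phi(q)|>\lambda\Delta\log n\bigr\}
 \le e^{-c\lambda n\log n}.
\]
\end{proposition}

We take $F=\ker W$, and work with
\[
 \Psi(W)=\log v(q|_F)-\log J,
 \qquad
 H=\Phi(q)-\log c_{n,k}-\frac k2\log2\pi.
\]
The event in \eqref{eq:J} is independent of $F$. On this event, $\log v(q|_F)-\Phi(q)$ differs from $\Psi(W)-H$ by at most $C\log n$. Tail bounds for $\Psi(W)-H$ therefore transfer to $\log v(q|_F)-\Phi(q)$, at the cost of a factor $2$ in probability.

\subsection{The lower tail}

\begin{lemma}\label{lem:lowertail}
For every $u>0$,
\[
 \Pp\{\Psi(W)<H-C\Delta\log n-u\}\le e^{-u^2/(2\sqrt n)}.
\]
\end{lemma}

\begin{proof}
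Choose a centered $Z$ that attains the supremum defining $\Phi(q)$ to within $1$. A dilation of $q$ adds the same constant to $\Psi$ and $H$, and the parameter $\kappa$ will not be used. So we may assume that $\E|Z|^2=1$. Put $t=\Delta$ and $\varepsilon^2=\Delta/n$, and let
\[
 q_W(z)=q(z)e^{-t|z|^2/2}\gamma_\varepsilon(Wz),
 \qquad \psi(W)=\log v(q_W).
\]

\emph{Step 1: $\psi\le\Psi$.} Fix $\theta$, and let $p$ be the density of the image of $q(z)e^{\ip\theta z}\dd z$ under $W$. It is log-concave and positive near zero. Hence there is $\eta\in\R^k$ such that $p(y)e^{\ip\eta y}\le p(0)$ for all $y$. Tilting $q_W$ by $\theta+W^T\eta$ gives
\[
 v(q_W)\le\int p(y)e^{\ip\eta y}\gamma_\varepsilon(y)\dd y
 \le p(0)=J^{-1}\int_Fq(z)e^{\ip\theta z}\dd z.
\]
Now take the infimum over $\theta$.

\emph{Step 2: $\psi$ is Lipschitz.} Let $A$ be the covariance of the centered tilt of $q_W$. Since this tilt has mean zero, $\nabla_W\psi=-\varepsilon^{-2}WA$. By \ref{F:BL}, $A\preceq(tI+\varepsilon^{-2}W^TW)^{-1}$. Therefore
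\[
 \|\nabla_W\psi\|_{\mathrm{HS}}^2
 \le\frac{\Tr(WAW^T)}{t\varepsilon^4}
 \le\frac k{t\varepsilon^2}\le\sqrt n.
\]

\emph{Step 3: the mean of $\psi$.} Put
\[
 \bar q(z)=(2\pi)^{-k/2}q(z)
 \exp\Bigl(-\frac t2|z|^2-\frac k2\bigl(|z|^2+\varepsilon^2-1\bigr)\Bigr).
\]
By \eqref{eq:gram}, Hadamard's determinant inequality, and $\log x\le x-1$,
\[
 \E\prod_{i=0}^mq_W(z_i)\ge\prod_{i=0}^m\bar q(z_i).
\]
Integrating over $z_0+\dots+z_m=0$ gives $\E q_W^{*(m+1)}(0)\ge\bar q^{*(m+1)}(0)$. Apply Lemma~\ref{lem:conv} to both sides. Since $\bar q(0)/q_W(0)\ge\varepsilon^k\ge n^{-n}$, we obtain
\[
 \E e^{m\psi}\ge e^{-Cn\log n}v(\bar q)^m.
\]
By \eqref{eq:gibbs} and the choice of $Z$,
\[
 \log v(\bar q)\ge h(Z)+\E\log\bar q(Z)
 \ge H-1-\frac t2-\frac{k\varepsilon^2}2\ge H-1-\Delta.
\]
On the other hand, Step~2 and \ref{F:conc} give $\frac1m\log\E e^{m\psi}\le\E\psi+m\sqrt n/2$. Hence $\E\psi\ge H-C\Delta\log n$. The lemma now follows from Step~1 and the tail bound supplied by \ref{F:conc}.
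\end{proof}

\subsection{The upper tail}

We need two pointwise bounds on $q$. A supporting hyperplane to $\log q$ at zero gives a vector $\theta_0$ such that $q(z)e^{\ip{\theta_0}z}\le q(0)$ for all $z$. Also, log-concavity and the definition of $\cC_n(\kappa)$ give
\begin{equation}\label{eq:inner}
 q\ge q(0)/e\quad\text{on }n^{-2\kappa}B.
\end{equation}

\begin{lemma}\label{lem:uppertail}
If $d\ge2\sqrt n$, then $\E e^{m(\Psi(W)-H)}\le e^{C_\kappa m\Delta}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a measure on the section.} Fix $W$ and put $r=\sqrt n$. For $s\ge0$, let $\rho_s$ be the centered tilt of the restriction of $qe^{-s|z|^2/2}$ to $F$. Let $e^{\psi(s)}$ be the corresponding value of $v$, and let $T(s)$ be the second moment of $\rho_s$. Then $\psi'=-T/2$ and $T\le n^{2\kappa}$. The two pointwise bounds give
\[
 \psi(s)\le\log q(0)+\frac d2\log\frac{2\pi}s,
 \qquad
 \psi(0)\ge\log q(0)-C_\kappa d\log n.
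\]
If $s_1\ge n^{-2\kappa}$ and $sT(s)\le r$ on $[0,s_1]$, then
\[
 \psi(s_1)\ge\psi(0)-\frac12-\frac r2\log(n^{2\kappa}s_1).
\]
Since $r\le d/2$, these three estimates force $s_1\le n^{C_\kappa}$. Thus there is a smallest $t=t(W)$ with $tT(t)=r$. Writing $T=T(t)$, we have
\begin{equation}\label{eq:reg}
 n^{-C_\kappa}\le T\le n^{2\kappa},
 \qquad
 \psi(t)\ge\log v(q|_F)-C_\kappa\sqrt n\log n.
\end{equation}
Cover the range of $T$ by at most $C_\kappa n\log n$ intervals of the form $[(1-\frac1n)T_0,T_0]$. Fix one of them, and let $\mathcal B$ be the event that $T$ lies in it.

\emph{Step 2: a deterministic measure.} Put $\tau=k/T_0$. Let $\bar\rho$ be the centered tilt of $qe^{-\tau|z|^2/2}$ on $\R^n$, and let $e^{\bar\psi}$ be the corresponding value of $v$. If $Z$ has density $\bar\rho$, then $h(Z)+\E\log q(Z)=\bar\psi+\tau\E|Z|^2/2$. Using $\log x\le\log T_0+x/T_0-1$, we get
\[
 H\ge\bar\psi+\frac k2-\frac k2\log(2\pi T_0).
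\]
In $\log(\bar\rho/\rho_t)$ the terms $\log q$ cancel, and the linear terms have mean zero under $\rho_t$. Therefore, on $\mathcal B$,
\begin{equation}\label{eq:ratio}
 \int_F\rho_t\log\frac{\bar\rho}{\rho_t}
 =\psi(t)-\bar\psi+\frac{(t-\tau)T}2
 \ge\psi(t)-H-\frac k2\log(2\pi T_0).
\end{equation}

\emph{Step 3: comparison.} Given $W$, draw $z_1,\dots,z_m$ independently from $\rho_t$, and put
\[
 \Lambda=J^{-m}\det(2\pi\Gr(z))^{k/2}\prod_{i=1}^m\frac{\bar\rho(z_i)}{\rho_t(z_i)}.
\]
By \eqref{eq:BP}, $\E\Lambda\le1$. The density $\rho_t$ is centered and $t$-log-concave, and $m\le r/2$. Lemma~\ref{lem:det} shows that, on $\mathcal B$,
\[
 \E[\log\det\Gr(z)\mid W]\ge m\bigl(\log T_0-Cn^{-1/4}\bigr).
\]
Combining this with \eqref{eq:reg} and \eqref{eq:ratio} gives, on $\mathcal B$,
\[
 \E[\log\Lambda\mid W]\ge m\bigl(\Psi(W)-H-C_\kappa\Delta\bigr).
\]
By Jensen's inequality, $\E[\mathbf1_{\mathcal B}e^{m(\Psi-H)}]\le e^{C_\kappa m\Delta}$. It remains to sum over the intervals.
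\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:center}]
The lower tail follows from Lemma~\ref{lem:lowertail}, with $u=\frac\lambda2\Delta\log n$. If $d\ge2\sqrt n$, the upper tail follows from Lemma~\ref{lem:uppertail} and Markov's inequality, since $m\Delta\ge n$.

If $d<2\sqrt n$, the upper bound is deterministic. The tilt $\theta_0$ gives $\log v(q|_F)\le\log q(0)+C_\kappa d\log n$. In the definition of $\Phi(q)$, take $Z$ uniform on $n^{-2\kappa}B$. By \eqref{eq:inner} and the identity $c_{n,k}\vol_n(B)=\frac dn\vol_d(B\cap F)$, we get $\Phi(q)\ge\log q(0)-C_\kappa d\log n$.
\end{proof}

\section{Proof of the pointwise formula}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F=E^\perp$. For $a\in K$, put $q_a=f(a+\cdot)$ and $\Psi_F(a)=\log v(q_a|_F)$. Then $\Phi_k(a)=\Phi(q_a)$, and \eqref{eq:centering} reads
\[
 \log f_E(y)=\sup_{a\in K\cap(y+F)}\Psi_F(a).
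\]
Outside $K$ one has $\Phi_k=-\infty$.

Put $\delta=n^{-\kappa}$. If $a,p\in K$ and $a'=(1-\delta)a+\delta p$, then log-concavity gives $q_{a'}((1-\delta)z)\ge q_a(z)/e$ for all $z$. Since $d\log(1-\delta)\ge-2$, it follows that
\begin{equation}\label{eq:shift}
 \Psi_F(a')\ge\Psi_F(a)-3,
 \qquad
 \Phi_k(a')\ge\Phi_k(a)-3.
\end{equation}

Let $K'=(1-\delta/n)K$. For $a\in K'$ we have $a+n^{-2\kappa-1}B\subset K$, so $q_a\in\cC_n(2\kappa+1)$. If $a,a'\in K'$ and $|a-a'|<n^{-3\kappa-1}$, then $p=a+(a'-a)/\delta$ lies in $K$. By \eqref{eq:shift} and symmetry, each of the two functions changes by at most $3$ between $a$ and $a'$. The set $K'$ has a net of this mesh with at most $e^{C_\kappa n\log n}$ points. Apply Proposition~\ref{prop:center} at each of them, with $\lambda$ large in terms of $\kappa$. With probability at least $1-e^{-n}$,
\begin{equation}\label{eq:uniform}
 \sup_{a\in K'}|\Psi_F(a)-\Phi_k(a)|\le C_\kappa n^{3/4}\log n.
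\end{equation}

Finally, let $y=P_Ep$ with $p\in(1-\frac1n)K$. For every $a\in K\cap(y+F)$, the point $(1-\delta)a+\delta p$ lies in $K'\cap(y+F)$. By \eqref{eq:shift}, restricting to $K'$ lowers the supremum of either function on $y+F$ by at most $3$. The theorem follows from \eqref{eq:uniform}.
\end{proof}

\section{The entropy of one more direction}\label{sec:step}

We return to an arbitrary log-concave $X$ and to the notation of Lemma~\ref{lem:flag}. The next proposition reverses the inequality in \eqref{eq:chain}.

\begin{proposition}\label{prop:step}
There is a universal constant $C_0$ such that, for $j<n$ and $t\ge0$,
\[
 \E_j\log\frac{N_{j+1}(t)}{N_j(t)}
 \ge\log\frac{M_j(t)}{n-j}-\frac{C_0}{1+tM_j(t)}.
\]
\end{proposition}

\begin{proof}
Write $Y=Y_{j,t}$ and $F=F_j$, and put
\[
 r=tM_j(t),\qquad Z=\frac{X-\E[X\mid Y]}{\sqrt{M_j(t)}}.
\]
Then $Z\in F$ and $\E|Z|^2=1$. Let $g$ be an independent standard Gaussian vector in $F$, and take $\theta_{j+1}=g/|g|$. Put $S_g=\ip Zg$. Entropies below are computed with $g$ fixed. By \eqref{eq:chain} and the inequality $\E\log|g|^2\le\log(n-j)$, it suffices to prove
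\begin{equation}\label{eq:goal}
 \E_gh(S_g\mid Y)\ge\frac12\log(2\pi e)-\frac C{1+r}.
\end{equation}

\emph{Step 1: bounded $r$, and the cost of smoothing.} The quantity $\bar\sigma_g^2=\E\Var(S_g\mid Y)$ is a convex combination of the squares of the coordinates of $g$ in a suitable basis. Hence $\E\log\bar\sigma_g\ge-C$ and $\E\bar\sigma_g^{-2/3}\le C$. Apply Lemma~\ref{lem:scalar} to the log-concave pair $(Y,\ip Xg)$. Its first inequality proves \eqref{eq:goal} for $r\le2$.

From now on $r>2$. Put $\varepsilon=r^{-3/2}$ and $R=S_g+\varepsilon\xi$. The second inequality of the lemma gives
\begin{equation}\label{eq:smooth}
 \E_gh(S_g\mid Y)\ge\E_gh(R\mid Y)-\frac Cr.
\end{equation}

\emph{Step 2: concentration.} Let $Z'$ be a conditionally independent copy of $Z$, given $Y$. Write $Y=(x,w)\in E_j\times F$. The joint density of $(Y,P_FG)$ is proportional to
\[
 f\bigl(x+(w-z)/\sqrt t\bigr)e^{-|z|^2/2},
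\]
so Lemma~\ref{lem:fibers}(a) applies. Put $T=\E[|Z|^2\mid Y]$. Since $\Var(P_FG\mid Y)=rT$ and $\E T=1$, the lemma gives $\|\sqrt T-1\|_p\le C_pr^{-1/2}$. Given $Y$, the pair $(Z,Z')$ is centered and $r$-log-concave. By \ref{F:conc}, the norms $|Z|$ and $|Z\pm Z'|$ are within $C_pr^{-1/2}$ of $\sqrt T$ and $\sqrt{2T}$, respectively, in $L^p$. Therefore
\begin{equation}\label{eq:thin}
 \bigl\||Z|^2-1\bigr\|_p+\bigl\||Z\pm Z'|^2-2\bigr\|_p\le C_pr^{-1/2}.
\end{equation}

\emph{Step 3: a variational bound.} Let $\rho$ be the conditional density of $R$ given $(g,Y)$, and put
\[
 \omega(x)=\sqrt{2\pi}\,\min\{e^{x^2/2},r^3\}.
\]
The inequality $\log(\rho\omega)\le\rho\omega-1$ gives
\begin{equation}\label{eq:var}
 \E_gh(R\mid Y)\ge1+\E\log\omega(R)-\E\int\rho^2\omega.
\end{equation}
Given $Z$, the variable $R$ is centered Gaussian with variance $|Z|^2+\varepsilon^2$. Splitting according to whether $|Z|^2\le3/2$, and using \eqref{eq:thin},
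\[
 \E\Bigl(\frac{R^2}2-3\log r\Bigr)_+
 \le\E(\xi^2-3\log r)_++\E\bigl[(|Z|^2+1)\mathbf1_{\{|Z|^2>3/2\}}\bigr]
 \le\frac Cr.
\]
Since $\E R^2\ge1$, we obtain
\begin{equation}\label{eq:first}
 \E\log\omega(R)\ge\frac12\log(2\pi e)-\frac Cr.
\end{equation}

\emph{Step 4: the two-copy kernel.} Let $R'=\ip{Z'}g+\varepsilon\xi'$, where $\xi'$ is an independent copy of $\xi$. Given $(Z,Z')$, the pair $(R,R')$ is centered Gaussian; call its density $\varphi$. By Fubini's theorem,
\[
 \E\int\rho^2\omega=\E\int\varphi(x,x)\omega(x)\dd x.
\]
Given $(Z,Z')$, the variances of $R-R'$ and $(R+R')/2$ are
\[
 \alpha=|Z-Z'|^2+2\varepsilon^2,
 \qquad
 \beta=\tfrac14|Z+Z'|^2+\tfrac12\varepsilon^2.
\]
Conditioning on $R=R'$ can only decrease the second variance. Since $\omega$ is even and nondecreasing on $[0,\infty)$,
\[
 \int\varphi(x,x)\omega(x)\dd x
 \le\frac{\E_\xi\,\omega(\sqrt\beta\,\xi)}{\sqrt{2\pi\alpha}}
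 \le\alpha^{-1/2}\min\bigl\{(1-\beta)_+^{-1/2},r^3\bigr\}.
\]
The right side is at most $r^{9/2}$. By \eqref{eq:thin} with $p=12$, the event $\mathcal G=\{\alpha\ge1,\ \beta\le3/4\}$ fails with probability at most $Cr^{-6}$. So its complement contributes at most $C/r$.

On $\mathcal G$, the function $\alpha^{-1/2}(1-\beta)^{-1/2}$ has bounded second derivatives, and it equals $1$ at $(2,\frac12)$. Expand it to first order at this point. By \eqref{eq:thin}, the remainder has mean at most $C/r$. Since $\E\ip Z{Z'}=0$, we have $\E\alpha=2+2\varepsilon^2$ and $\E\beta=\frac12+\frac12\varepsilon^2$. Thus the linear term has mean $O(\varepsilon^2)$. By Cauchy--Schwarz, restricting it to $\mathcal G$ changes this mean by at most $C/r$. We conclude that
\[
 \E\int\rho^2\omega\le1+\frac Cr.
\]
Together with \eqref{eq:smooth}, \eqref{eq:var} and \eqref{eq:first}, this proves \eqref{eq:goal}.
\end{proof}

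\section{Proof of the entropy formulas}\label{sec:entropyproof}

\subsection{The Steiner formula}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Put
\[
 u_j(t)=\frac{n!}{(n-j)!}\E N_j(t)\quad(0\le j\le n),
 \qquad u_{n+1}=0,
\]
and let $\mathcal P(t)=\sum_ku_k(0)t^k/k!$. For $t=1/s$ we have $\mathcal P(t)=t^n\mathcal S(s)$ and $u_0(t)=t^n\cN(X+\sqrt s\,G)$. We must therefore compare $u_0$ with $\mathcal P$.

Lemma~\ref{lem:flag} gives $(n-j)\E_jN_{j+1}\le M_jN_j=N_j'$. Proposition~\ref{prop:step} and Jensen's inequality give
\[
 (n-j)\E_jN_{j+1}\ge M_jN_je^{-C_0/(1+tM_j)}
 \ge\max\Bigl\{e^{-C_0}N_j',\ N_j'-\frac{C_0}tN_j\Bigr\}.
\]
Average over the basis. Since $N_n$ is constant, we obtain, for all $0\le j\le n$,
\begin{equation}\label{eq:system}
 u_{j+1}\le u_j',
 \qquad u_j'\le e^{C_0}u_{j+1},
 \qquad (t^{-C_0}u_j)'\le t^{-C_0}u_{j+1}.
\end{equation}
Repeated integration of the first inequality gives $u_0\ge\mathcal P$.

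For the reverse bound, put $t_0=e^{-C_0}t/n$. Integrate the third inequality in \eqref{eq:system} repeatedly on $[t_0,t]$, and then the second one on $[0,t_0]$. This yields
\begin{align*}
 u_0(t)
 &\le\Bigl(\frac t{t_0}\Bigr)^{C_0}\sum_ju_j(t_0)\frac{t^j}{j!}
 \le\Bigl(\frac t{t_0}\Bigr)^{C_0}\sum_{i,j}u_{i+j}(0)\frac{(t/n)^i\,t^j}{i!\,j!}\\
 &=(e^{C_0}n)^{C_0}\,\mathcal P\Bigl(t+\frac tn\Bigr).
\end{align*}
The polynomial $\mathcal P$ has degree $n$ and nonnegative coefficients, so $\mathcal P(t+t/n)\le e\mathcal P(t)$.
\end{proof}

\subsection{A typical subspace}

\begin{lemma}\label{lem:monotone}
For $j<n$ and $t>0$, one has $0\le M_j(t)-M_{j+1}(t)\le1/t$. Consequently, $t\mapsto tN_{j+1}(t)/N_j(t)$ is nondecreasing.
\end{lemma}

\begin{proof}
Let $S=\ip X{\theta_{j+1}}$. The pair $(Y_{j,t},S)$ carries the same information about $X$ as $Y_{j+1,t}$. Hence
\[
 M_j(t)-M_{j+1}(t)=\E\bigl|\E[X\mid Y_{j,t},S]-\E[X\mid Y_{j,t}]\bigr|^2.
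\]
Given $Y_{j,t}$, the vector $P_{F_j}X$ is $t$-log-concave, so Lemma~\ref{lem:fibers}(b) bounds this by $1/t$. The logarithmic derivative of $tN_{j+1}/N_j$ is $1/t+M_{j+1}-M_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For $0\le j\le k$, put
\[
 \cV_j=\inf_{t>0}\log\bigl(t^{-(k-j)}N_j(t)\bigr).
\]
By \eqref{eq:growth} and the monotonicity of $N_j$, these are bounded functions of the basis. Moreover,
\[
 \cV_0=\log Q_k(X)+\log\binom nk,
 \qquad
 \cV_k=\log\cN(P_{E_k}X).
\]

Let $j\le k-2$ and $\ell=k-j-1$. By \eqref{eq:growth} and $N_j'=M_jN_j$, we have $\sup_ttM_j(t)\ge n-j>\ell$. So there is a smallest $t_*$ with $t_*M_j(t_*)=\ell$. It does not depend on $\theta_{j+1}$. For $t\le t_*$ we have $tM_{j+1}(t)\le tM_j(t)\le\ell$, so $t^{-\ell}N_{j+1}(t)$ is nonincreasing on $(0,t_*]$. The infimum defining $\cV_{j+1}$ may therefore be restricted to $t\ge t_*$. For such $t$, Lemma~\ref{lem:monotone} gives
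\[
 t^{-\ell}N_{j+1}(t)=t^{-\ell-1}N_j(t)\,\frac{tN_{j+1}(t)}{N_j(t)}
 \ge e^{\cV_j}\,\frac{t_*N_{j+1}(t_*)}{N_j(t_*)}.
\]
Applying Proposition~\ref{prop:step} at $t_*$, we get
\[
 \E_j\cV_{j+1}\ge\cV_j+\log\frac\ell{n-j}-\frac{C_0}{1+\ell}.
\]

For the last step, put $M=M_{k-1}(0)$. Since $M_{k-1}\le M$, we have $N_{k-1}(1/M)\le eN_{k-1}(0)$. Hence $\cV_{k-1}\le1+\log(MN_{k-1}(0))$. Proposition~\ref{prop:step} at $t=0$ now gives
\[
 \E_{k-1}\cV_k\ge\cV_{k-1}-\log(n-k+1)-C_0-1.
\]

Add these inequalities, and put $\zeta=\log\cN(P_{E_k}X)-\log Q_k(X)$. We find
\[
 \E\zeta\ge-\log k-C_0\sum_{i=1}^k\frac1i-1\ge-C\log(k+1).
\]
The left inequality of Theorem~\ref{thm:steiner}, with only the $k$th term retained, gives $\E e^\zeta\le1$. In particular $\E\zeta_+\le1$. Therefore
\[
 \E|\zeta|=2\E\zeta_+-\E\zeta\le C\log(k+1).\qedhere
\]
\end{proof}

\end{document}
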